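\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\def\bA{\bm A}\def\bB{\bm B}\def\bC{\bm C}\def\bD{\bm D}\def\bF{\bm F}
\def\bH{\bm H}\def\bI{\bm I}\def\bK{\bm K}\def\bM{\bm M}\def\bP{\bm P}
\def\bQ{\bm Q}\def\bR{\bm R}\def\bS{\bm S}\def\bT{\bm T}\def\bW{\bm W}
\def\bY{\bm Y}\def\bZ{\bm Z}\def\bSigma{\bm\Sigma}\def\bDelta{\bm\Delta}
\def\bh{\bm h}\def\bk{\bm k}\def\bu{\bm u}\def\bv{\bm v}\def\bw{\bm w}
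\def\bx{\bm x}\def\by{\bm y}\def\bxi{\bm\xi}\def\bzeta{\bm\zeta}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cG{\mathcal G}

\title{Sparse PCA: A Short Proof of the Phase Transition\\ in the Critical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ Gaussian samples in dimension $p\asymp n$ whose covariance has one spike, supported on $m\asymp\sqrt n$ coordinates. Feldman, Misiakiewicz, and Romanov proved that the top eigenpair of an entrywise transform of the sample covariance undergoes a phase transition. For polynomial transforms they also obtained errors of order $n^{-1/2}$ for the eigenvalue, the overlap, and every coordinate of the eigenvector. We give a short proof of these results. The Schur complement on the support of the spike is a small, exchangeable, essentially Lipschitz function of the data, so it is determined by the means of two of its entries. Both means follow from Mehler's formula, and the coordinate bounds then follow from symmetry. The argument does not distinguish between polynomial and non-polynomial transforms. In particular, it proves exact support recovery for soft thresholding everywhere above the transition.
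\end{abstract}

\section{Introduction}

Suppose we observe $n$ independent samples from $\mathcal N(0,\bSigma)$, where
\begin{equation}\label{eq:model}
\bSigma:=\bI_p+(\lambda-1)\bv\bv^\top,\qquad \|\bv\|=1,\qquad p/n\to\gamma .
\end{equation}
The top eigenvector of the sample covariance $\bY$ correlates with $\bv$ exactly when $\lambda>1+\sqrt\gamma$ \cite{BBP,BS,Paul}. Weaker signals can be found if the number $m$ of non-zero entries of $\bv$ is small. Ranking the sample variances works for $m$ up to order $\sqrt{n/\log p}$ \cite{JL,AW}. Thresholding the entries of $\bY$ before computing its top eigenvector works for $m$ up to order $\sqrt n$ \cite{KNV,DM}.

Feldman, Misiakiewicz, and Romanov \cite{FMR} gave an exact analysis at the scale $m\asymp\sqrt n$. For an odd kernel function $f$, they study the top eigenpair $(\lambda_1,\bu_1)$ of the matrix $\bK=\bK(f)$ with entries
\begin{equation}\label{eq:K}
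K_{ij}:=n^{-1/2}f(\sqrt n\,Y_{ij})\quad(i\neq j),\qquad K_{ii}:=0 .
\end{equation}
Their main result locates the transition at which $\lambda_1$ leaves the bulk and $\bu_1$ becomes informative, and it describes both on either side.

Their proof expands a polynomial kernel around the noise and treats the signal as a low-rank perturbation. The remainder is only known to have norm about $n^{-1/4}$. To reach errors of order $n^{-1/2}$, they establish six estimates for bilinear forms of the resolvent by martingale arguments. A moment computation controls the spectral edge, and polynomial approximation with chaining extends the limits, without rates, to other kernels.

\subsection{Summary of Contributions}

We prove the phase transition \cite[Theorems 2.2 and 2.4]{FMR} without any of these steps. Instead of separating signal from noise in each entry of $\bK$, we separate the $m$ signal coordinates from the rest.
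\begin{enumerate}
\item The Schur complement $\bM(z)$ of $\bK-z\bI$ on the signal coordinates has size $m\times m$. Gaussian concentration places it within $\sqrt{m/n}\asymp n^{-1/4}$ of its mean in norm, and within $n^{-1/2}$ in the direction $\bv$. The norm error enters the top eigenvalue and the overlap only through its square.
\item By exchangeability, $\E\bM(z)$ is a combination of $\bI_m$ and $\bv\bv^\top$. Both coefficients come from one Gaussian covariance formula. The outlier is where the eigenvalue of $\E\bM(z)$ along $\bv$ vanishes.
\item Above the transition the projector $\bu_1\bu_1^\top$ also concentrates, and by symmetry its mean maps $\bv$ to a multiple of $\bv$. The coordinate bounds need no further computation.
\end{enumerate}
The rates hold for the whole class of kernels. Hence exact support recovery extends to non-polynomial kernels, a question left open after Corollary 2.6 of \cite{FMR}. Apart from standard facts about Gaussian vectors and matrices, we use two published theorems on \emph{pure noise} (Theorem \ref{thm:null}), on which \cite{FMR} also relies. Kernels with corners additionally require the Brascamp--Lieb inequality. We use no result of \cite{FMR}, and we do not reprove its auxiliary matrix approximations or its results on optimal kernels.

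Section \ref{sec:results} states the theorem, and Section \ref{sec:equiv} states the estimate for $\bM(z)$. The proofs are in Section \ref{sec:proofs} and Appendices \ref{app:equiv} and \ref{app:edge}.

\subsection{Related Work}

The statement of the transition and its formulas are due to \cite{FMR}, which contains the only earlier proof we know. That paper also uses exchangeability and sign symmetry to evaluate expectations.

Our tools are borrowed. Taking a Schur complement on finitely many spiked coordinates is the method of Paul \cite{Paul} and of Bai and Yao \cite{BY} for ordinary PCA. Deshpande and Montanari \cite{DM} split the thresholded matrix along the support of $\bv$ and bound the blocks by Gaussian concentration and nets, which gives the threshold up to constants. Conditioning on all columns but one and expanding in Hermite polynomials goes back to Cheng and Singer \cite{CS}. Louart and Couillet \cite{LC} developed a general calculus of concentration for products and resolvents. Koltchinskii and Lounici \cite{KL} derived coordinate bounds for PCA from the concentration of spectral projectors.

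Appendix \ref{app:edge} uses standard decoupling \cite{V}, which Kaushik, Romberg, and Muthukumar \cite{KRM} applied to kernel matrices. It also uses that bounded coordinatewise functions of a Gaussian vector are subgaussian. Zou and Vershynin \cite{ZV} prove a result of this type for non-singular covariances; we deduce the version we need from \cite{CDP}.

\subsection{Model and Notations}

Let $\bZ\in\R^{n\times p}$ have i.i.d.\ standard Gaussian entries. Let $\bx_1,\dots,\bx_p$ be the columns of $\bZ\bSigma^{1/2}$, so that $Y_{ij}=\langle\bx_i,\bx_j\rangle/n$. We fix $\lambda>1$ and assume
\[
\gamma_n:=p/n\to\gamma\in(0,\infty),\qquad \beta_n:=m/\sqrt n\to\beta\in(0,\infty).
\]
The spike $\bv$ is deterministic (if it is independent of $\bZ$, condition on it) and has $m$ non-zero entries, each equal to $\pm m^{-1/2}$. The eigenvalues of $\bK$ are $\lambda_1\ge\lambda_2\ge\cdots$, and $\bu_1$ is a unit top eigenvector with $\langle\bu_1,\bv\rangle\ge0$.

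We call $f$ \emph{admissible} if it is odd and continuous and, outside a finite set, continuously differentiable with $|f'(x)|\le ce^{c|x|}$ for some $c>0$. Then
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le ce^{c\max(|x|,|y|)}|x-y| .
\end{equation}
This class contains all kernels allowed in \cite[Theorems 2.2 and 2.4]{FMR}, including odd polynomials and soft thresholding. Let $\|\cdot\|_\phi$ be the $L^2$ norm for the standard Gaussian measure, $a_\ell$ the coefficients of $f$ in the orthonormal Hermite basis, and $\nu:=\|f\|_\phi^2$. We always assume $a_1>0$.

Since $f$ is odd, permuting the variables or changing their signs conjugates $\bK$ by the corresponding signed permutation matrix. In the proofs we therefore take $v_1=\dots=v_m=m^{-1/2}$. The law of $\bK$ is then invariant under permutations within the first $m$ coordinates, and under signed permutations of the remaining $q:=p-m$.

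We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $X\prec\delta_n$ or $X=O_\prec(\delta_n)$ if, for each $\eps>0$, $|X|\le n^\eps\delta_n$ w.o.p. The same notation is used for deterministic $X$, and
\[
X\simeq X'\qquad\text{means}\qquad X-X'=O_\prec(n^{-1/2}).
\]
If $X\prec\delta_n$, and both $\E|X|^2$ and $1/\delta_n$ are polynomially bounded, then $\E X\prec\delta_n$ by the Cauchy--Schwarz inequality.

\subsection{The Spectrum of the Noise Matrix}

Let $\bK_0(f)$ be the matrix \eqref{eq:K} for $\bSigma=\bI_p$, and define
\begin{equation}\label{eq:psi}
\psi(s):=-\frac1s-\frac{a_1^2\gamma s}{1+a_1\gamma s}-\gamma(\nu-a_1^2)s .
\end{equation}

\begin{theorem}\label{thm:null}
Let $f$ be admissible with $a_1>0$.
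\begin{enumerate}
\item \textup{(Cheng and Singer \cite[Theorem 3.4]{CS}.)} The empirical spectral distribution of $\bK_0(f)$ converges weakly, almost surely, to a compactly supported law $\mu$. For $z\in\C^+$, the transform $s(z):=\int(x-z)^{-1}d\mu(x)$ is the unique solution of $\psi(s)=z$ in $\C^+$.\footnote{As restated in \cite[Theorem 1.1]{FM}, the hypothesis is $\int f^2|\phi_n-\phi|\to0$, where $\phi_n$ is the null density of $\sqrt nY_{12}$ and $\phi$ is the Gaussian density. It holds because $\sqrt nY_{12}$ converges in total variation and has bounded exponential moments; see \eqref{eq:expmom}.}
\item \textup{(Fan and Montanari \cite[Corollary 1.5]{FM}.)} If also $f\in C^1(\R)$, then $\lambda_{\max}(\bK_0(f))$ converges almost surely to $\lambda_+:=\max\operatorname{supp}\mu$.
\end{enumerate}
\end{theorem}

On the interval $J:=(-1/(a_1\gamma),0)$, the function $\psi$ has $\psi''>0$ and tends to $+\infty$ at both ends. Let $s_0$ be its minimizer. As is known (see \cite{LCM}),
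\begin{equation}\label{eq:edge}
\lambda_+=\psi(s_0),\qquad\text{and $s$ maps $(\lambda_+,\infty)$ increasingly onto $(s_0,0)$.}
\end{equation}
Indeed, the inverse of $\psi|_{(s_0,0)}$ has positive derivative. Its continuation thus maps points just above $(\psi(s_0),\infty)$ into $\C^+$, where it equals $s$ by uniqueness. By Stieltjes inversion $\mu$ has no mass beyond $\psi(s_0)$, and this point is in the support because $s'$ blows up there.

\section{Results}\label{sec:results}

Define
\begin{equation}\label{eq:chi}
\tau:=\sum_{\ell\ge3}\frac{a_\ell(\lambda-1)^\ell}{\sqrt{\ell!}\,\beta^{\ell-1}},\qquad
\chi(s):=\frac1s+\tau+\frac{a_1(\lambda-1)}{1+a_1\gamma s}.
\end{equation}
On $J$ we have $\chi'<0$, and $\chi$ decreases from $+\infty$ to $-\infty$. Let $s_+$ be its unique zero there. The condition $\psi'(s_+)>0$ means that $s_+>s_0$. In that case $\psi(s_+)>\lambda_+$, and we define $\theta>0$ by
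\begin{equation}\label{eq:theta}
\theta^2:=-\psi'(s_+)/\chi'(s_+).
\end{equation}
We write $\psi_n,\tau_n,\chi_n,s_{+,n},\theta_n$ for the same objects with $(\gamma_n,\beta_n)$ in place of $(\gamma,\beta)$. They converge to their counterparts without the subscript $n$.

\begin{theorem}\label{thm:main}
Let $f$ be admissible with $a_1>0$. If $\psi'(s_+)>0$, then
\begin{equation}\label{eq:super}
\lambda_1=\psi_n(s_{+,n})+O_\prec(n^{-1/2}),\qquad
\langle\bu_1,\bv\rangle^2=\theta_n^2+O_\prec(n^{-1/2}),
\end{equation}
and, uniformly over deterministic unit vectors $\bw\in\R^p$,
\begin{equation}\label{eq:entry}
\langle\bu_1,\bw\rangle=\theta_n\langle\bv,\bw\rangle+O_\prec(n^{-1/2}).
\end{equation}
If $\psi'(s_+)\le0$, then
\begin{equation}\label{eq:sub}
\lambda_1\xrightarrow{a.s.}\lambda_+,\qquad \langle\bu_1,\bv\rangle\xrightarrow{a.s.}0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorems 2.2 and 2.4 of \cite{FMR}. To match the formulas, write $\chi(s)=P(s)/(s(1+a_1\gamma s))$ with
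\[
P(s):=a_1\gamma\tau s^2+\big(a_1(\lambda+\gamma-1)+\tau\big)s+1 .
\]
The polynomial $P$ is negative at the left end of $J$ and positive at the right end, so $s_+$ is its root with $P'>0$. For $\tau\ne0$ this is the root displayed in \cite{FMR}. Moreover $\theta^2=-s_+(1+a_1\gamma s_+)\psi'(s_+)/P'(s_+)$, which expands to their expression.

Their Theorem 2.2 assumes $\gamma_n=\gamma+O(n^{-1/2})$ and evaluates $\tau$ at $\beta_n$. As in its proof, the sign of $\psi'(s_+)$ is understood at the limiting parameters. Since $\psi(s_+)$ and $\theta$ are smooth in $(\gamma,\tau)$, we may then replace $\gamma_n$ by $\gamma$ above. Coordinate vectors $\bw$ give the entrywise bound. Their Theorem 2.4 follows by the Borel--Cantelli lemma.
\end{remark}

The non-zero entries of $\bv$ have order $n^{-1/4}$. So \eqref{eq:entry} and a union bound give exact recovery for every admissible kernel, soft thresholding included.

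\begin{corollary}
If $\psi'(s_+)>0$ and $\eps\in(1/4,1/2)$, then w.o.p.\ $\sign(u_{1i})\mathbf 1\{|u_{1i}|\ge n^{-\eps}\}=\sign(v_i)$ for all $i\le p$.
\end{corollary}

\section{Deterministic Equivalents}\label{sec:equiv}

Split off the first $m$ coordinates:
\[
\bK=\begin{pmatrix}\bA&\bH^\top\\ \bH&\bB\end{pmatrix},\qquad \bA\in\R^{m\times m},\quad \bB\in\R^{q\times q}.
\]
We also write $\bv$ for the vector of its first $m$ entries. The block $\bB$ is a noise matrix with $q/n\to\gamma$, and it is independent of $\bx_1,\dots,\bx_m$.

\begin{lemma}\label{lem:edge}
For every $\eta>0$, $|\lambda_{\max}(\bB)-\lambda_+|\le\eta$ w.o.p.
\end{lemma}

Fix $\eta>0$, and let $\cE:=\{\lambda_{\max}(\bB)\le\lambda_++\eta\}$ and $\cD:=\{z:\operatorname{Re}z>\lambda_++\eta\}$. For $z\in\cD$ put
\[
\bR(z):=(\bB-z\bI)^{-1}\mathbf 1_{\cE},\qquad \bar s(z):=q^{-1}\E\tr\bR(z),\qquad \bM(z):=\bA-z\bI-\bH^\top\bR(z)\bH .
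\]
These functions are analytic on $\cD$, and $\|\bR\|$ is deterministically bounded on compact subsets. Theorem \ref{thm:null}(1), Lemma \ref{lem:edge}, and bounded convergence give $\bar s\to s$ on $\cD$. The convergence is locally uniform by Vitali's theorem.

\begin{theorem}\label{thm:equiv}
Let $\cC\subset\cD$ be a closed disc. For large $n$, the functions $\bar s$ and $1+a_1\gamma_n\bar s$ are bounded away from zero on $\cC$, and
\begin{equation}\label{eq:sc}
\sup_{z\in\cC}|\psi_n(\bar s(z))-z|\prec n^{-1/2}.
\end{equation}
Moreover, the matrix $\bDelta(z)$ defined by
\begin{equation}\label{eq:M}
\bM(z)=\frac{1}{\bar s(z)}(\bI-\bv\bv^\top)+\chi_n(\bar s(z))\,\bv\bv^\top+\bDelta(z)
\end{equation}
satisfies
\begin{equation}\label{eq:Delta}
\sup_{z\in\cC}\|\bDelta(z)\|\prec n^{-1/4},\qquad \sup_{z\in\cC}|\bv^\top\bDelta(z)\bv|\prec n^{-1/2}.
\end{equation}
\end{theorem}

By Cauchy's estimate on a slightly larger disc, \eqref{eq:sc} and \eqref{eq:Delta} remain true for the derivatives in $z$. Theorem \ref{thm:equiv} is proved in Appendix \ref{app:equiv} and Lemma \ref{lem:edge} in Appendix \ref{app:edge}.

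\section{Proofs}\label{sec:proofs}

\subsection{Concentration}\label{sec:conc}

Call a complex matrix or scalar $\bF=\bF(\bZ)$ \emph{regular} if each moment of $\|\bF\|$ is polynomially bounded for large $n$ and, for every $\eps>0$, there is a set $\Omega$ of overwhelming probability such that
\[
\|\bF(\bZ)-\bF(\tilde\bZ)\|\le n^{\eps-1/2}\|\bZ-\tilde\bZ\|_F\qquad\text{for all }\bZ,\tilde\bZ\in\Omega .
\]
Sums, transposes, and submatrices of regular matrices are regular. So are products of regular factors whose norms are $O_\prec(1)$.

\begin{lemma}\label{lem:conc}
Let $\bF$ be regular, with at most $d$ rows and columns. For deterministic real unit vectors $\bx,\by$,
\[
\bx^\top(\bF-\E\bF)\by\prec n^{-1/2},\qquad \|\bF-\E\bF\|\prec\sqrt{d/n}.
\]
\end{lemma}

\begin{proof}
We may assume $\bF$ is real. Put $L:=n^{\eps-1/2}$ and $h:=\bx^\top\bF\by$. Extend $h|_\Omega$ to an $L$-Lipschitz function $\tilde h$ on $\R^{n\times p}$. Gaussian concentration gives $\operatorname{Var}\tilde h\le L^2$ and $\P(|\tilde h-\E\tilde h|>Lt)\le2e^{-t^2/2}$. For large $n$, the conditional mean $\E[h\mid\Omega]$ is within $2L$ of $\E\tilde h$ by the variance bound. It is within $L$ of $\E h$ by the moment assumption. Hence
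\[
\P\big(\Omega\cap\{|h-\E h|>L(t+3)\}\big)\le2e^{-t^2/2}.
\]
For the first claim take $t=n^\eps$. For the second take $t=n^\eps\sqrt d$, and use a union bound over $\bx,\by$ in $1/4$-nets of the unit spheres, each with at most $9^d$ points.
\end{proof}

\begin{lemma}\label{lem:reg}
The matrices $\bY$ and $\bK$ are regular, and their norms are $O_\prec(1)$.
\end{lemma}

\begin{proof}
For $i\ne j$, the variable $\sqrt nY_{ij}$ is a normalized sum of $n$ i.i.d.\ subexponential variables, and its mean is $\sqrt n\,\Sigma_{ij}=O(1)$. So for each fixed $t$,
\begin{equation}\label{eq:expmom}
\max_{i\ne j}\E e^{t\sqrt n|Y_{ij}|}=O(1).
\end{equation}
This gives the moment bounds for $\bK$, and also $\max_{i\ne j}e^{c\sqrt n|Y_{ij}|}\prec1$. Let $\Omega$ be the set where this maximum is at most $n^{\eps/2}$ and $\|\bZ\|\le(2+\sqrt\gamma)\sqrt n$. It has overwhelming probability. On it, $\|\bY\|=O(1)$, and by \eqref{eq:lip},
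\[
\|\bY-\tilde\bY\|_F\le\frac\lambda n\big(\|\bZ\|+\|\tilde\bZ\|\big)\|\bZ-\tilde\bZ\|_F,\qquad
\|\bK-\tilde\bK\|_F\le cn^{\eps/2}\|\bY-\tilde\bY\|_F .
\]
Thus both matrices are regular. By sign symmetry $\E\bK$ vanishes outside the first $m\times m$ block, where its entries are $O(n^{-1/2})$. Hence $\|\E\bK\|=O(1)$, and Lemma \ref{lem:conc} gives $\|\bK\|\prec1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first locate the top two eigenvalues to leading order. For every $\delta>0$, w.o.p.,
\begin{equation}\label{eq:count}
\lambda_2\le\lambda_++\delta,\qquad \big|\lambda_1-\psi(\max(s_0,s_+))\big|\le\delta .
\end{equation}

\begin{proof}[Proof of \eqref{eq:count}]
Fix a real $z>\lambda_+$ and take $\eta<z-\lambda_+$. On $\cE$, the matrix $\bK-z\bI$ is congruent to $\bM(z)\oplus(\bB-z\bI)$, and the second summand is negative definite. So the number of eigenvalues of $\bK$ above $z$ equals the number of positive eigenvalues of $\bM(z)$.

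By Theorem \ref{thm:equiv}, w.o.p.\ $m-1$ eigenvalues of $\bM(z)$ are within $o(1)$ of $1/s(z)<0$. The remaining one is within $o(1)$ of $\chi(s(z))$. Therefore, w.o.p., $\lambda_2\le z$; moreover $\lambda_1>z$ if $s(z)<s_+$, and $\lambda_1\le z$ if $s(z)>s_+$. The claim follows from \eqref{eq:edge}, the bound $\lambda_1\ge\lambda_{\max}(\bB)$, and Lemma \ref{lem:edge}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sub}]
Here $s_+\le s_0$, so $\lambda_1\to\lambda_+$ almost surely by \eqref{eq:count}. Fix $z>\lambda_+$ and $\eta<z-\lambda_+$, and write $s=s(z)$. Then $\chi(s)<\chi(s_0)\le0$. By Theorem \ref{thm:equiv}, almost surely,
\[
\bv^\top(\bK-z\bI)^{-1}\bv=\bv^\top\bM(z)^{-1}\bv\longrightarrow1/\chi(s),
\]
where the equality holds for all large $n$. When $z>\lambda_1$, the spectral theorem gives $\langle\bu_1,\bv\rangle^2\le(z-\lambda_1)\,\bv^\top(z\bI-\bK)^{-1}\bv$. Thus, almost surely,
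\[
\limsup_n\langle\bu_1,\bv\rangle^2\le\frac{z-\lambda_+}{-\chi(s)}\le\frac{\psi(s)-\psi(s_0)}{\chi(s_0)-\chi(s)} .
\]
As $z\downarrow\lambda_+$ along a sequence, the right side tends to $-\psi'(s_0)/\chi'(s_0)=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:super}]
Take $\eta<\psi(s_+)-\lambda_+$ and a small disc $\cC\subset\cD$ centered at $\psi(s_+)$. By \eqref{eq:count}, w.o.p.\ $\lambda_1\in\cC$ and $\bar s(\lambda_1)$ lies in a small fixed interval around $s_+$. On this interval, $\psi_n$ and $\chi_n$ have bounded first and second derivatives, and $\chi_n'$ is negative and bounded away from zero. Below, all functions of $z$ are evaluated at $\lambda_1$; this is allowed because Theorem \ref{thm:equiv} is uniform on $\cC$.

Write $\bu_1=(\bxi,\bzeta)$ with $\bxi\in\R^m$. On $\cE$, the eigenvalue equation says that $\bzeta=-\bR\bH\bxi$ and $\bM\bxi=0$. Since $\bM'=-\bI-\bH^\top\bR^2\bH$, we obtain
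\begin{equation}\label{eq:two}
\bxi^\top\bM\bxi=0,\qquad -\bxi^\top\bM'\bxi=\|\bxi\|^2+\|\bzeta\|^2=1 .
\end{equation}
Decompose $\bxi=\alpha\bv+\bxi_\perp$, where $\alpha:=\langle\bu_1,\bv\rangle$. Projecting $\bM\bxi=0$ onto $\bv^\perp$ and using \eqref{eq:M} gives $\bxi_\perp=-\bar s\,(\bI-\bv\bv^\top)\bDelta\bxi$. Hence $\|\bxi_\perp\|\prec n^{-1/4}$, and
\[
|\bxi^\top\bDelta\bxi|\le|\bv^\top\bDelta\bv|+3\|\bDelta\|\|\bxi_\perp\|\prec n^{-1/2}.
\]
The same bound holds for $\bDelta'$. Inserting \eqref{eq:M} into \eqref{eq:two} therefore yields
\begin{equation}\label{eq:scalar}
\alpha^2\chi_n(\bar s)\simeq0,\qquad -\alpha^2\chi_n'(\bar s)\,\bar s'\simeq1 .
\end{equation}
As $\bar s'$ is bounded, the second relation keeps $\alpha^2$ away from zero. The first then gives $\chi_n(\bar s)\simeq0$, that is, $\bar s\simeq s_{+,n}$. Now \eqref{eq:sc} gives $\lambda_1\simeq\psi_n(s_{+,n})$. The derivative of \eqref{eq:sc} gives $\psi_n'(\bar s)\bar s'\simeq1$, so \eqref{eq:scalar} implies $\alpha^2\simeq-\psi_n'(s_{+,n})/\chi_n'(s_{+,n})=\theta_n^2$.
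\end{proof}

\begin{proof}[Proof of \eqref{eq:entry}]
Fix $\lambda_+<z_1<z_2<\psi(s_+)$. The event $\cG:=\{\lambda_2\le z_1,\ \lambda_1\ge z_2\}$ holds w.o.p.\ by \eqref{eq:count}. Let $\bP:=\bu_1\bu_1^\top\mathbf 1_{\cG}$. For two samples in $\cG$, the Davis--Kahan inequality gives $\|\bP-\tilde\bP\|\le\|\bK-\tilde\bK\|/(z_2-z_1)$. So $\bP$ is regular.

By the symmetries of $\bK$, the vector $(\E\bP)\bv$ is invariant under permutations of the first $m$ coordinates and under sign changes of the others. Hence $(\E\bP)\bv=c_n\bv$ for a number $c_n$, and Lemma \ref{lem:conc} gives
\[
\alpha\,\langle\bu_1,\bw\rangle\simeq\bw^\top\bP\bv\simeq c_n\langle\bv,\bw\rangle .
\]
The choice $\bw=\bv$ shows that $c_n\simeq\alpha^2\simeq\theta_n^2$. Dividing by $\alpha\simeq\theta_n\to\theta>0$ finishes the proof.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:equiv}}\label{app:equiv}

Every quadratic form we need is evaluated by the following lemma. Functions act on vectors entrywise.

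\begin{lemma}\label{lem:mehler}
Let $\bW$ be a standard Gaussian matrix with $n$ rows and $O(n)$ columns, and let $\bS:=\bW^\top\bW/n$. Let $\bQ$ be a matrix depending only on $\bW$, with deterministically bounded norm. Let $\bx,\by\in\R^n$ be independent of $\bW$. Assume the pairs $(x_i,y_i)$ are i.i.d.\ centered Gaussian, with common variance $1+O(n^{-1/2})$ and correlation $r\in[1/n,1]$. For admissible $f,g$ with Hermite coefficients $a_\ell,b_\ell$, put
\[
\bk:=n^{-1/2}f(\bW^\top\bx/\sqrt n),\qquad \tilde\bk:=n^{-1/2}g(\bW^\top\by/\sqrt n).
\]
Then
\[
\E[\bk^\top\bQ\tilde\bk]=ra_1b_1\frac{\E\tr(\bQ\bS)}n+\sum_{\ell\ge3}r^\ell a_\ell b_\ell\,\frac{\E\tr\bQ}n+O_\prec(rn^{-1/2}).
\]
\end{lemma}

\begin{proof}
Given $\bW$, coordinate $i$ of $\bW^\top\bx/\sqrt n$ and coordinate $j$ of $\bW^\top\by/\sqrt n$ are jointly Gaussian and centered. Their standard deviations are $\sigma_i$ and $\sigma_j$, where $\sigma_i^2:=S_{ii}\E x_1^2$. Their correlation is $r\rho_{ij}$, where $\rho_{ij}:=S_{ij}/\sqrt{S_{ii}S_{jj}}$. Uniformly in $i\ne j$ we have $S_{ii}\simeq1$, $\sigma_i\simeq1$, and $\rho_{ij}\simeq0$. Also $\|\bS\|\prec1$.

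Let $a_{\ell i}$ and $b_{\ell j}$ be the Hermite coefficients of the odd functions $f(\sigma_i\,\cdot)$ and $g(\sigma_j\,\cdot)$. By Mehler's formula, the matrix $\bC:=n\E[\bk\tilde\bk^\top\mid\bW]$ has entries
\[
C_{ij}=\sum_{\ell\text{ odd}}a_{\ell i}b_{\ell j}(r\rho_{ij})^\ell .
\]
By \eqref{eq:lip}, $\|f(\sigma_i\,\cdot)-f\|_\phi\prec n^{-1/2}$, and likewise for $g$. The Cauchy--Schwarz inequality now gives
\[
C_{ii}=\sum_{\ell}r^\ell a_\ell b_\ell+O_\prec(rn^{-1/2}),\qquad
C_{ij}=ra_{1i}b_{1j}\rho_{ij}+O_\prec(rn^{-3/2})\quad(i\ne j).
\]
The errors form a matrix of norm $O_\prec(rn^{-1/2})$. The leading off-diagonal terms form the matrix $r\bD(\bS-\diag\bS)\tilde\bD$, where $\bD,\tilde\bD$ are diagonal with entries $a_{1i}/\sqrt{S_{ii}}\simeq a_1$ and $b_{1j}/\sqrt{S_{jj}}\simeq b_1$. Therefore
\[
\Big\|\bC-ra_1b_1\bS-\sum_{\ell\ge3}r^\ell a_\ell b_\ell\,\bI\Big\|\prec rn^{-1/2}.
\]
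Finally, $\E[\bk^\top\bQ\tilde\bk\mid\bW]=n^{-1}\tr(\bQ\bC^\top)$. We may take expectations because all second moments are polynomially bounded, as in \eqref{eq:expmom}.
\end{proof}

From now on $\bW:=(\bx_{m+1},\dots,\bx_p)$, so that $\bS$ is the lower block of $\bY$. All estimates are uniform in $z\in\cC$. Lemmas \ref{lem:edge} and \ref{lem:reg} and the resolvent identity show that $\bR$ is regular, and hence so is $\bM$. Note that $q/n\simeq\gamma_n$, and introduce the bounded deterministic quantities
\[
\bar t:=q^{-1}\E\tr(\bS\bR),\qquad \kappa:=\gamma_n\big(a_1^2\bar t+(\nu-a_1^2)\bar s\big).
\]

\begin{proof}[Proof of \eqref{eq:sc}]
Define $\bS^\circ,\cE^\circ,\bR^\circ$ as before, after deleting the first column of $\bW$. Then $\cE\subset\cE^\circ$ by interlacing. Let $\bk$ and $\bh$ be the first columns of $\bB$ and $\bS$, without their diagonal entries. On $\cE$, block inversion gives
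\[
\bR=\begin{pmatrix}0&0\\0&\bR^\circ\end{pmatrix}+R_{11}\begin{pmatrix}1\\-\bR^\circ\bk\end{pmatrix}\begin{pmatrix}1\\-\bR^\circ\bk\end{pmatrix}^{\!\top},
\]
\begin{equation}\label{eq:schur}
R_{11}(-z-\bk^\top\bR^\circ\bk)=1,\qquad (\bS\bR)_{11}=R_{11}(S_{11}-\bh^\top\bR^\circ\bk).
\end{equation}
The rank-one term has norm at most $\|\bR\|+\|\bR^\circ\|=O(1)$. So $\bar s$ and $\bar t$ change by $O_\prec(1/n)$ if we compute them from $\bR^\circ$ and $\bS^\circ$. Apply Lemma \ref{lem:mehler} with $\bx=\by$ the deleted column, and with $g=f$ or $g(x)=x$:
\[
\E[\bk^\top\bR^\circ\bk]\simeq\kappa,\qquad \E[\bh^\top\bR^\circ\bk]\simeq a_1\gamma_n\bar t .
\]
By exchangeability, $\E R_{11}=\bar s$ and $\E(\bS\bR)_{11}=\bar t$. Each random scalar in \eqref{eq:schur} is regular and $O_\prec(1)$, so Lemma \ref{lem:conc} lets us replace it by its mean:
\[
\bar s\,(-z-\kappa)\simeq1,\qquad \bar t\simeq\bar s\,(1-a_1\gamma_n\bar t).
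\]
The second relation is equivalent to $(1+a_1\gamma_n\bar s)(1-a_1\gamma_n\bar t)\simeq1$. Since all factors are bounded, $\bar s$ and $1+a_1\gamma_n\bar s$ stay away from zero, and
\begin{equation}\label{eq:st}
-z-\kappa\simeq\frac1{\bar s},\qquad 1-a_1\gamma_n\bar t\simeq\frac1{1+a_1\gamma_n\bar s},\qquad \bar t\simeq\frac{\bar s}{1+a_1\gamma_n\bar s}.
\end{equation}
Substituting the last relation into the first gives $\psi_n(\bar s)\simeq z$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Delta}]
Let $\bk_i:=n^{-1/2}f(\bW^\top\bx_i/\sqrt n)$ be the $i$-th column of $\bH$. Then
\[
M_{11}=-z-\bk_1^\top\bR\bk_1,\qquad M_{12}=K_{12}-\bk_1^\top\bR\bk_2 .
\]
The coordinates of $\bx_1$ and $\bx_2$ have variance $1+(\lambda-1)/m$ and correlation $r:=(\lambda-1)/(m+\lambda-1)$, so $mr\simeq\lambda-1$. Lemma \ref{lem:mehler}, with correlations $1$ and $r$, gives
\begin{equation}\label{eq:kRk}
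\E[\bk_1^\top\bR\bk_1]\simeq\kappa,\qquad m\,\E[\bk_1^\top\bR\bk_2]\simeq(\lambda-1)a_1^2\gamma_n\bar t .
\end{equation}

To compute $\E K_{12}$, condition on $\bx_1$. Then $\bx_2$ is Gaussian with mean $r\bx_1$ and covariance $\sigma^2\bI$, where $\sigma=1+O(1/m)$. As $Y_{11}\simeq1$, there is a standard Gaussian $G$ with
\[
\sqrt nY_{12}=r\sqrt n\,Y_{11}+\sigma\sqrt{Y_{11}}\,G\simeq\omega+G,\qquad \omega:=(\lambda-1)/\beta_n .
\]
By \eqref{eq:lip}, $f(\sqrt nY_{12})\simeq f(\omega+G)$. Taking expectations and using the Hermite generating function,
\begin{equation}\label{eq:K12}
m\,\E K_{12}\simeq\beta_n\E\big[f(G)e^{\omega G-\omega^2/2}\big]=\beta_n\sum_{\ell}\frac{a_\ell\omega^\ell}{\sqrt{\ell!}}=a_1(\lambda-1)+\tau_n .
\end{equation}
Combining \eqref{eq:st}--\eqref{eq:K12},
\[
\E M_{11}\simeq\frac1{\bar s},\qquad
m\,\E M_{12}\simeq\tau_n+a_1(\lambda-1)(1-a_1\gamma_n\bar t)\simeq\chi_n(\bar s)-\frac1{\bar s}.
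\]
In particular $\E M_{12}\simeq0$. By exchangeability,
\[
\E\bM=(\E M_{11}-\E M_{12})\bI+m\,\E M_{12}\,\bv\bv^\top ,
\]
and so $\|\E\bDelta\|\prec n^{-1/2}$. Since $\bDelta-\E\bDelta=\bM-\E\bM$, Lemma \ref{lem:conc} with $d=m$ gives both bounds in \eqref{eq:Delta} at each $z\in\cC$. Finally, $\|\bH\|\prec1$ implies $\sup_{\cC}\|\bDelta'\|\prec1$. A union bound over a $1/n$-net of $\cC$ then gives the suprema.
\end{proof}

\section{Proof of Lemma \ref{lem:edge}}\label{app:edge}

For $C^1$ kernels, the lemma is Theorem \ref{thm:null}(2) together with concentration. To allow corners we use the following bound.

\begin{lemma}\label{lem:bounded}
If $g$ is odd, bounded, and measurable, then $\limsup_n\E\|\bK_0(g)\|\le C_\gamma\|g\|_\infty$, where $C_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Here $\bSigma=\bI_p$, and we may assume $\|g\|_\infty=1$. For $I\subset\{1,\dots,p\}$, let $\bK^I$ agree with $\bK_0(g)$ on $I\times I^c$ and vanish elsewhere. Since its diagonal is zero, $\bK_0(g)$ is four times the average of $\bK^I$ over all $I$. It therefore suffices to bound $\E\|\bK^I\|$ uniformly in $I$.

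Condition on $(\bx_j)_{j\notin I}$. The rows of $\bK^I$ indexed by $I$ are then independent copies of $n^{-1/2}(g(G_j))_{j\notin I}$, where $(G_j)$ is centered Gaussian with covariance $\bT:=(Y_{jk})_{j,k\notin I}$. Let $\Lambda$ be the norm of its correlation matrix, so that $\bT\preceq\Lambda\diag\bT$. Under this condition, the Gaussian Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP} states that
\[
\E\prod_jF_j(G_j)\le\prod_j\big(\E F_j(G_j)^\Lambda\big)^{1/\Lambda}\qquad\text{for all measurable }F_j\ge0 .
\]
Take $F_j=e^{t_jg}$. Each $g(G_j)$ is centered and bounded by $1$, so Hoeffding's lemma gives
\[
\E\exp\Big(\sum_jt_jg(G_j)\Big)\le\exp\Big(\frac\Lambda2\sum_jt_j^2\Big).
\]
By independence of the rows, $\bx^\top\bK^I\by$ is conditionally subgaussian with variance proxy $\Lambda/n$, for all unit vectors $\bx,\by$. Maximizing over $1/4$-nets gives $\E\|\bK^I\|\le C\,\E\sqrt{\Lambda p/n}$. This is bounded, because $\Lambda\le p$ always and $\Lambda\le\|\bY\|/\min_jY_{jj}\le2(2+\sqrt\gamma)^2$ w.o.p.
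\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Write $\bB(f)$ and $\lambda_+(f)$ to display the kernel. By Lemma \ref{lem:reg} and Weyl's inequality, $\lambda_{\max}(\bB(f))$ is regular. So it equals its mean $e_n(f)$ up to $O_\prec(n^{-1/2})$, and it remains to show that $e_n(f)\to\lambda_+(f)$. If $f\in C^1$, this follows from Theorem \ref{thm:null}(2) and the concentration just noted.

In general, let $\varphi$ be an even, smooth, compactly supported function equal to $1$ near the exceptional points of $f$. Convolving $\varphi f$ with a narrow even mollifier and adding $(1-\varphi)f$ produces an admissible $f_\delta\in C^1$ with $\|f-f_\delta\|_\infty\le\delta$. Its first Hermite coefficient is positive for small $\delta$. By Weyl's inequality and Lemma \ref{lem:bounded},
\[
\limsup_n|e_n(f)-\lambda_+(f_\delta)|\le\limsup_n\E\|\bB(f-f_\delta)\|\le C_\gamma\delta .
\]
Since $\psi''(s_0)>0$, the edge $\lambda_+=\psi(s_0)$ is continuous in $(a_1,\nu)$. Hence $\lambda_+(f_\delta)\to\lambda_+(f)$ as $\delta\to0$, which completes the proof.
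\end{proof}

\end{document}
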